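# CP violation and warped models: why an anarchic Kaluza-Klein gluon is unlikely to appear at a 100 TeV collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that warped theories of flavor need little flavor tuning once the Kaluza-Klein (KK) gluon mass $M$ reaches 10 TeV, within range of a 100 TeV collider. Stronger estimates exist, but they do not control both the Yukawa strength and accidental cancellations. We control both analytically, for Gaussian anarchic Yukawa matrices and the standard leading-order amplitudes. The fraction of quark Yukawa matrices compatible with $\epsilon_K$ and the electron electric dipole moment is at most $(M/40\ \mathrm{TeV})^4$, whatever their common strength. This is 0.4% at 10 TeV and 6% at 20 TeV, and the fourth power is optimal. With anarchic, hierarchical charged leptons the scale rises to about 94 TeV. If the CKM phase is also held fixed, we prove the same laws with scales of 20 and 78 TeV.

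## 1 Introduction

Two tests of CP violation have sharpened considerably since the Higgs discovery. The electron electric dipole moment (EDM) obeys $|d_e|<4.1\times10^{-30}\,e$ cm [1]. The Standard Model (SM) prediction $|\epsilon_K|=2.16(18)\times10^{-3}$ [2] agrees with experiment. Both bear on Randall-Sundrum (RS) models of flavor [3], in which structureless ("anarchic") 5D Yukawa matrices produce the observed hierarchies. Soni [4] argued that these models require KK masses above about 10 TeV, that hardly any flavor tuning is then needed, and that a 100 TeV collider could look for the resonances at 10–20 TeV.

The other available bounds are of three kinds.

* Numerical scans at a chosen Yukawa strength find that a typical point needs $M\gtrsim20$ TeV to satisfy $\epsilon_K$ [5]. Many lighter points survive by accident [6]; one scan keeps 20% of them at 9.7 TeV [7].
* Larger Yukawa couplings relax $\epsilon_K$ but enhance dipole operators. Balancing the two gives Yukawa-independent estimates of 5–8 TeV for a bulk Higgs [8].
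* Recent power counting gives 20–25 TeV from the quark sector and more than 100 TeV from anarchic leptons [9]. It sets unknown coefficients to one, and so does not say how often a lighter spectrum survives.

The case for a collider depends on this surviving fraction. We derive closed-form upper bounds on it that include accidental cancellations and hold for every Yukawa strength. To our knowledge these are the first such bounds.

The second constraint we use, besides $\epsilon_K$, is the phase of the top Yukawa coupling. Malm, Neubert and Schmell [10] computed it in RS models and compared it with the electron EDM in a scan. The amplitudes below are thus known. What is new is the analysis of their distributions.

## 2 Warped models of anarchic flavor

Consider the minimal RS model with volume $L$, KK scale $M_{KK}$ and first KK gluon mass $M=2.45M_{KK}$. The Higgs is on or near the IR brane. It couples with the same matrix to both fermion chiralities, as it must if it is the limit of a bulk field.

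The mass matrices are $(v/\sqrt2)f_iY_{ij}f'_j$, with $v=246$ GeV, $f_1\ll f_2\ll f_3$ and likewise for $f'$. The entries of $Y_u$ and $Y_d$ are independent complex Gaussians with $\langle|Y_{ij}|^2\rangle=\sigma_{u,d}^2$. This is the usual basis-independent model of anarchy [11].

**Masses and mixing.** Factorize $Y=NDR$, where $N$ is upper triangular, $R$ is lower triangular, both have unit diagonal, and $D=\mathrm{diag}(\lambda_i)$. Let $\ell_i$ be the rows of $N^{-1}$ and $w_j$ the columns of $Y^{-1}N=R^{-1}D^{-1}$. At leading order in the hierarchies, the 4D Yukawa couplings and the left and right rotations are [12]

$$
y_i=|\lambda_i|f_if'_i,\qquad (U^\dagger)_{ik}=\ell_{ik}\frac{f_i}{f_k}\ \ (k\ge i),\qquad W_{lj}=|\lambda_j|\,w_{jl}\frac{f'_j}{f'_l}\ \ (l\ge j). \tag{1}
$$

The CKM elements with $i\le j$ are $V_{ij}=T_{ij}f_i/f_j$, where $T=N_u^{-1}N_d$. For every draw of $Y_{u,d}$ we choose the $f$'s to reproduce the six quark masses, $|V_{us}|$ and $|V_{cb}|$. The remaining CKM parameter,

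$$
\zeta=\rho-i\eta=\frac{T_{13}}{T_{12}T_{23}},
$$

does not involve the $f$'s. Note that $N$, and hence $\zeta$, depends only on columns 2 and 3 of the Yukawa matrices.

**Kaon mixing.** In the coordinate $e^{-L}\le t\le1$, a zero mode with bulk mass $c$ has density $f^2t^{-2c}$. The part of the KK gluon propagator that can change flavor at both ends is $g_s^2L\min(t,t')^2/2M_{KK}^2$ [10]. Integrating it over two such densities gives $g_s^2Lf^2f'^2a(c,c')/4M_{KK}^2$, where

$$
a(c,c')=\frac{2(3-c-c')}{(3-2c)(3-2c')(2-c-c')},\qquad a(\tfrac12,\tfrac12)=1 .
$$

Write $a_{kl}=a(c_{Q_k},c_{d_l})$. By (1), the two left-right $\Delta S=2$ operators have coefficients

$$
C_4=-3C_5=-\frac{g_s^2L\,y_dy_s}{4M_{KK}^2}X,\qquad 
X=e^{-2i\theta}\sum_{k,l=2}^3a_{kl}\,\ell_{1k}\ell_{2k}^*\,w_{1l}^*w_{2l}. \tag{2}
$$

Here $\ell$ and $w$ refer to $Y_d$, and $\theta=\arg T_{12}$ restores the standard phase convention.

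Leading-order QCD running [13] gives $C_4(\mu)=\eta_4C_4+(\eta_4-\eta_5)C_5/3$ and $C_5(\mu)=\eta_5C_5$, with $\eta_4=[m_s(\mu)/m_s(M)]^2$ and $\eta_5=\eta_4^{-1/8}$. The contributions to $M_{12}$ per unit coefficient are $B_4/4$ and $B_5/12$ times $m_K^3f_K^2/(m_s+m_d)^2$. The terms in $\eta_5$ amount to less than 1% of the total. Up to an overall sign,

$$
\epsilon_K^{KK}=\frac{\kappa_\epsilon}{\sqrt2\,\Delta m_K}\,\frac{g_s^2L\,B_4m_K^3f_K^2}{9v^2M_{KK}^2}\,\frac{m_dm_s}{(m_d+m_s)^2}\,\mathrm{Im}X\simeq\Big(\frac{2.7\ \mathrm{TeV}}{M}\Big)^2\mathrm{Im}X. \tag{3}
$$

We used $g_s^2L=28$, $\kappa_\epsilon=0.94$, $\Delta m_K=3.48\times10^{-15}$ GeV, and the lattice values $f_K=156$ MeV, $B_4\simeq0.9$ and $m_s/m_d\simeq20$ [14].

Allow a window of half-width $0.36\times10^{-3}$ in $\epsilon_K$, twice the SM error. Then $\mathrm{Im}X$ must lie in an interval of half-width

$$
\varepsilon=(M/\Lambda_K)^2,\qquad \Lambda_K\simeq140\ \mathrm{TeV}. \tag{4}
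$$

The bulk masses enter our bound only through

$$
\frac1{\bar a}=\frac{5}{7a_2}+\frac{2}{7a_3},\qquad a_k=\min(a_{k2},a_{k3}).
$$

The typical values $c_{Q_2}=0.55$, $c_{Q_3}=0.4$ and $c_{d_{2,3}}\ge0.58$ give $\bar a\ge1.14$. One still has $\bar a\ge1$ down to $c_{Q_3}=0.1$. We set $\bar a=1$ in numerical results.

**The electron EDM.** Tree-level mixing with KK quarks gives the top a CP-odd Higgs coupling [10, 15]

$$
\tilde\kappa_t=-\frac{v^2}{3M_{KK}^2}\,\mathrm{Im}Z_t,\qquad Z_t=\frac{(Y_uY_u^\dagger Y_u)_{33}}{(Y_u)_{33}}. \tag{5}
$$

The Barr-Zee diagram then yields $d_e=9.0\times10^{-27}\,\tilde\kappa_t\ e$ cm [16]. So $\mathrm{Im}Z_t$ must lie in an interval of half-width

$$
\delta=(M/\Lambda_t)^2,\qquad\Lambda_t\simeq16.3\ \mathrm{TeV}. \tag{6}
$$

This needs a SM-like electron Yukawa coupling, but no lepton anarchy.

Suppose in addition that $Y_e$ is anarchic, with hierarchical profiles for both chiralities, and that the Higgs is a narrow bulk field. The one-loop Higgs diagram then adds, up to a sign [17],

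$$
d_e=\frac{e\,m_e}{96\pi^2M_{KK}^2}\,\mathrm{Im}Z_e,\qquad Z_e=\ell_1Y_eY_e^\dagger Y_e\,w_1, \tag{7}
$$

with $\ell_1$ and $w_1$ built from $Y_e$. The allowed half-width for $\mathrm{Im}Z_e$ is $\delta_e=(M/\Lambda_e)^2$, with $\Lambda_e\simeq125$ TeV.

**The result.** Take the amplitudes (2), (5) and (7), with fixed positive $a_{kl}$. Wherever the allowed intervals are centered, the surviving fractions obey

$$
P(\epsilon_K)\le\frac{4\pi}{5\bar a}\,\sigma_d^2\,\frac{M^2}{\Lambda_K^2}, \tag{8}
$$

$$
P(\epsilon_K\text{ and }d_e)\le\frac{\pi^2}{5\bar a}\,\frac{\sigma_d^2}{\sigma_u^2}\,\frac{M^4}{\Lambda_K^2\Lambda_t^2}. \tag{9}
$$

Inequality (9) permits any further contribution to $d_e$ that is independent of the quark matrices. With anarchic leptons one also has

$$
P(\epsilon_K\text{ and }d_e)\le\frac{2\pi^2}{5\bar a}\,\frac{\sigma_d^2}{\sigma_e^2}\,\frac{M^4}{\Lambda_K^2\Lambda_e^2}. \tag{10}
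$$

Now let the four $a_{kl}$ be equal, and restrict the ensemble to any region of $\zeta$, however small. Then (8)–(10) remain true with

$$
\frac{4\pi}{5}\to\frac{105\pi}{64},\qquad \frac{\pi^2}{5}\to35,\qquad\frac{2\pi^2}{5}\to\frac{105\pi^2}{128}. \tag{11}
$$

A common Yukawa strength $\sigma$ cancels from (9) and (10). These two bounds therefore also hold for any distribution of $\sigma$. The table gives the numbers, with $M$ in TeV.

| Constraints | $\zeta$ | Bound on $P$ | $M=10$ | $M=20$ | $P<5\%$ below | $P<50\%$ below |
|---|---|---|---|---|---|---|
| $\epsilon_K$ | free | $(\sigma M/88)^2$ | $0.013\,\sigma^2$ | $0.05\,\sigma^2$ | $20/\sigma$ | $62/\sigma$ |
| | fixed | $(\sigma M/62)^2$ | $0.026\,\sigma^2$ | $0.11\,\sigma^2$ | $14/\sigma$ | $44/\sigma$ |
| $\epsilon_K$, top phase | free | $(M/40)^4$ | 0.004 | 0.06 | 19 | 34 |
| | fixed | $(M/20)^4$ | 0.07 | no bound | 9 | 17 |
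| $\epsilon_K$, anarchic leptons | free | $(M/94)^4$ | 0.00013 | 0.002 | 44 | 79 |
| | fixed | $(M/78)^4$ | 0.0003 | 0.004 | 37 | 66 |

**Tools for the proofs.** Since $X$ scales as $Y^{-2}$ and $Z_{t,e}$ scale as $Y^2$, it suffices to set every $\sigma=1$. Let $G_j$ denote the squared norm of $j$ standard complex Gaussians, so that $\langle G_j^r\rangle=\Gamma(j+r)/\Gamma(j)$. We use two elementary facts.

(i) If $g$ is a standard complex Gaussian, $\mathrm{Im}(\alpha g+\beta)$ is normal with variance $|\alpha|^2/2$. It falls in an interval of half-width $\varepsilon$ with probability at most $2\varepsilon/(\sqrt\pi|\alpha|)$.

(ii) If $z$ has a radially decreasing density and $r>0$, then $\langle\|z-z_0\|^{-r}\rangle$ is largest at $z_0=0$. This holds because, among balls of a given radius, the centered one is the most probable.

### 2.1 Lessons from CP violation: I. $\epsilon_K$

**Integrating over the first column.** Fix $Y_u$ and columns 2 and 3 of $Y=Y_d$. This fixes $\theta$, $\ell_1$, $\ell_2$ and $w_2$. It also fixes

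$$
q=Yw_2=(n,1,0)^T,\qquad n=N_{12}.
$$

Because $w_{21}=0$, the vector $q$ is a combination of columns 2 and 3.

Write the first column as $g\,q/\|q\|+c_\perp$, where $g$ is a standard Gaussian independent of $c_\perp$. Since $\ell_1q=0$, we have $\lambda_1=\ell_1c_\perp$. This is independent of $g$, and $\langle|\lambda_1|\rangle=\sqrt\pi\,\|\ell_1\|/2$. The equations $Yw_1=e_1$ and $w_{11}=1/\lambda_1$ give

$$
w_1=w_1\big|_{g=0}-\frac{g\,w_2}{\lambda_1\|q\|}.
$$

Thus $X$ is affine in $g^*$. The coefficient of $g^*$ has modulus $\|w_2\|^2|A|/(|\lambda_1|\|q\|)$, where

$$
A=\sum_{k=2}^3\gamma_k\,\ell_{1k}\ell_{2k}^*,\qquad \gamma_k=\sum_l a_{kl}\frac{|w_{2l}|^2}{\|w_2\|^2}\ge a_k .
$$

Apply (i) and average over $c_\perp$. The conditional probability of satisfying $\epsilon_K$ is at most

$$
\varepsilon\,\Phi,\qquad \Phi=\frac{\|\ell_1\|\,\|q\|}{\|w_2\|^2\,|A|}. \tag{12}
$$

The center of the interval may depend on everything held fixed. The purely left-handed KK contribution, which does not involve the first column, is therefore covered as well.

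**Averaging $\Phi$.** Rotate columns 2 and 3 into each other by a unitary matrix that depends only on $(Y_{32},Y_{33})$, so that they become

$$
\begin{pmatrix}x_1&x'_1\\x_2&x'_2\\0&h\end{pmatrix}.
$$

Here $h^2\sim G_2$, while $x$ and $x'$ are independent standard Gaussian vectors, independent of the third row.

The vector $w_2$ is $1/x_2$ times a unit vector fixed by the third row. Hence $n=x_1/x_2$, $\|w_2\|=1/|x_2|$, and the $\gamma_k$ depend only on the third row. Moreover

$$
p\equiv\frac{(Y_{13},Y_{23})}{Y_{33}}=\frac{x'+\tau x}{h},\qquad \ell_1=(1,\,-n,\,np_2-p_1),\qquad\ell_2=(0,\,1,\,-p_2),
$$

where $\tau$ also depends only on the third row.

Put $\hat x=x/\|x\|$, $\mu=\hat x_2p_1-\hat x_1p_2$ and $\nu=\hat x^\dagger p$. Then

$$
p_1-np_2=\frac{\mu}{\hat x_2},\qquad p_2=\hat x_2\nu-\hat x_1^*\mu,\qquad \|q\|=\frac1{|\hat x_2|},\qquad \|\ell_1\|=\frac{\sqrt{1+|\mu|^2}}{|\hat x_2|}.
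$$

Substituting into $A=-\gamma_2n+\gamma_3(p_1-np_2)p_2^*$ and into (12) gives

$$
\Phi=\frac{\|x\|^2\sqrt{1+|\mu|^2}}{\big|(\gamma_2+\gamma_3|\mu|^2)\,z-\gamma_3\mu\nu^*\big|},\qquad z=\frac{\hat x_1}{\hat x_2^*}. \tag{13}
$$

By unitary invariance of $x'$, the direction $\hat x$ is independent of the set consisting of $\|x\|$, $\mu$, $\nu$ and the third row. The variable $z$ has density $1/[\pi(1+|z|^2)^2]$. So (ii) gives $\langle|z-z_0|^{-1}\rangle\le\pi/2$ for every $z_0$.

Next, $\langle\|x\|^2\rangle=2$. Independently of $\|x\|$, $|\mu|^2$ is distributed as $G_1/G_2$, so $B=1/(1+|\mu|^2)$ has density $2B$ on $[0,1]$. Using the convexity of the reciprocal,

$$
\langle\Phi\rangle\le\pi\Big\langle\frac{\sqrt B}{a_2B+a_3(1-B)}\Big\rangle\le\pi\Big\langle\frac{B^{3/2}}{a_2}+\frac{\sqrt B\,(1-B)}{a_3}\Big\rangle=\pi\Big(\frac4{7a_2}+\frac8{35a_3}\Big)=\frac{4\pi}{5\bar a}.
$$

This proves (8), and it does so *for every fixed $Y_u$*.

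### 2.2 Lessons from CP violation: II. The electron EDM

**The top phase.** Now let $Y=Y_u$ and $p_u=(Y_{13},Y_{23})/Y_{33}$. Dropping the real terms in $Z_t$ leaves

$$
\mathrm{Im}Z_t=\sum_{j=1}^2\mathrm{Im}\big[Y_{3j}\,(Y_{1j}^*p_{u1}+Y_{2j}^*p_{u2})\big]. \tag{14}
$$

With all entries except $Y_{31}$ and $Y_{32}$ fixed, this is a centered normal variable. Its variance is $\|p_u\|^2G_2/2$, where $G_2$ is independent of $p_u$.

Since $\|p_u\|^{-2}$ is distributed as $G_1/G_2$, we have $\langle\|p_u\|^{-1}\rangle=\pi/4$. The density of $\mathrm{Im}Z_t$ is therefore largest at zero, where it equals

$$
\frac1{\sqrt\pi}\,\langle\|p_u\|^{-1}\rangle\,\langle G_2^{-1/2}\rangle=\frac\pi8 .
$$

Any interval of half-width $\delta$ thus has probability at most $\pi\delta/4$. Other independent contributions to $d_e$ only move the interval. Because (8) holds for each $Y_u$, the two bounds multiply, and (9) follows.

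**The fourth power is optimal.** The variable $X$ depends on $Y_u$ only through $(N_u)_{12}$. A random $U(2)$ rotation of the first two rows of $Y_u$ preserves both the ensemble and $Z_t$, and makes the direction of $((N_u)_{12},1)$ uniform. So $X$ and $Z_t$ are independent.

Their imaginary parts have densities that are mixtures of normal densities with integrable peak heights. These densities are therefore continuous and positive. When (2) and (5) are the only new contributions, both allowed intervals shrink to the origin as $M^2$. Hence $P/M^4$ tends to a nonzero constant at small $M$.

**Anarchic leptons.** From $\ell_1Y_e=\lambda_1e_1^T$ and $Y_ew_1=e_1$ we get $Z_e=\lambda_1Y_{11}^*$. Write

$$
Y_e=\begin{pmatrix}Y_{11}&b^T\\ b'&C\end{pmatrix},\qquad\lambda_1=Y_{11}-\omega,\qquad\omega=b^TC^{-1}b' .
$$

Then $\mathrm{Im}Z_e=-\mathrm{Im}(\omega Y_{11}^*)$, with $Y_{11}$ independent of $\omega$.

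For a fixed unit vector $\hat b$, the quantity $\|C^{-1}\hat b\|^{-2}$ is distributed as the squared distance of one row of $C$ from the line spanned by the other, that is, as $G_1$. So $|\omega|^2$ is distributed as $G_1G_2/G_1'$ with independent factors, and $\langle|\omega|^{-1}\rangle=\pi^{3/2}/4$.

By (i), the EDM constraint is met with probability at most $\pi\delta_e/2$, for any fixed quark matrices. Multiplying by (8) proves (10).

### 2.3 Lessons from CP violation: III. Holding the CKM phase fixed

Since $\zeta$ does not involve the first columns, (12) survives conditioning on $\zeta$. Only the average of $\Phi$ has to be redone. In this subsection $a_{kl}=\bar a$.

**Removing the triangular factor.** By Gram-Schmidt, write columns 3 and 2 of $Y_d$ as $S_{33}Q_3$ and $S_{22}Q_2+S_{32}Q_3$. Here $Q=(Q_1,Q_2,Q_3)$ is a Haar-distributed unitary matrix. The variables $S_{33}^2\sim G_3$, $S_{22}^2\sim G_2$ and the standard Gaussian $S_{32}$ are independent of each other and of $Q$. This is the standard Bartlett decomposition. As $\zeta$ depends only on $Q$ and $Y_u$, conditioning does not affect $S$.

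Each cofactor of a unitary matrix has the modulus of the corresponding entry. With $\xi=Q_{32}/Q_{33}$ this gives

$$
\|\ell_1\|=\frac1{|Q_{11}|},\qquad|A|=\frac{\bar a\,|Q_{12}|}{|Q_{11}Q_{33}|},\qquad q=\text{phase}\times\frac{|Q_{33}|}{|Q_{11}|}\,(Q_2-\xi Q_3).
$$

Solving $Y_dw_2=q$ for $w_2$ then yields

$$
\Phi=\frac F{\bar a}\,\sqrt{1+|\xi|^2}\;\frac{S_{22}^2S_{33}^2}{S_{33}^2+|\xi S_{22}+S_{32}|^2},\qquad F=\Big|\frac{Q_{11}}{Q_{12}}\Big|.
$$

Write the reciprocal of the denominator as $\int_0^\infty ds\,e^{-s(\cdots)}$ and set $u=s/(1+s)$. The averages over $S_{33}$, $S_{32}$ and $S_{22}$ supply the factors $3(1-u)^4$, $1-u$ and $2(1+u|\xi|^2)^{-3}$. With $\chi=|\xi|^2/(1+|\xi|^2)$, Euler's integral and Pfaff's transformation give

$$
\langle\Phi\rangle_S=\frac{6F}{\bar a}\sqrt{1+|\xi|^2}\int_0^1\frac{(1-u)^3\,du}{(1+u|\xi|^2)^3}=\frac{3F}{2\bar a}\sqrt{1-\chi}\;{}_2F_1(2,1;5;\chi)\le\frac{3F}{2\bar a}. \tag{15}
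$$

For the last step, compare the hypergeometric series with that of $(1-\chi)^{-1/2}$. Both start at 1, and the ratios of successive coefficients obey $(j+2)/(j+5)\le(j+\frac12)/(j+1)$.

**Moments at fixed $\zeta$.** A flag is a line inside a plane in $\mathbb C^3$. Three flags occur here:

* the generation flag, $\mathrm{span}(e_1)\subset\mathrm{span}(e_1,e_2)$;
* the up flag, spanned by column 3 and by columns 2 and 3 of $Y_u$;
* the down flag, defined in the same way from $Y_d$.

Multiplying both Yukawa matrices on the left by an invertible upper triangular matrix conjugates $T$ by a diagonal matrix, which leaves $\zeta$ unchanged. So $\zeta$ is a $GL(3,\mathbb C)$-invariant function of the three flags.

Apply $Q^\dagger$ to all three. The down flag becomes $\mathrm{span}(e_3)\subset\mathrm{span}(e_2,e_3)$, and the other two become independent and uniform. They can be generated by the two column pairs of a $3\times4$ Gaussian matrix $H$ whose first column spans the line of the generation flag. Then $F=|H_{11}/H_{21}|$.

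Decompose $H=KO$, where $K$ is lower triangular with positive diagonal and $O$ has orthonormal rows. The entries of $K$ are independent of each other and of $O$. In particular $K_{11}^2\sim G_4$, and $K_{21}$ is a standard Gaussian. Since $K$ preserves the down flag, *$\zeta$ depends only on $O$*. Now

$$
F^{-1}=\frac{|K_{21}+K_{22}O_{21}/O_{11}|}{K_{11}},
$$

so (ii) gives, for $0<r<2$,

$$
\langle F^r\,|\,\zeta\rangle\le\tfrac16\,\Gamma(4+\tfrac r2)\,\Gamma(1-\tfrac r2). \tag{16}
$$

At $r=1$ the right side is $35\pi/32$. Together with (15), this gives the first constant in (11). The third follows on multiplying by the lepton factor $\pi/2$.

**The top phase at fixed $\zeta$.** Use only the $j=1$ term of (14), which involves the first column of $Y_u$. By (i) and $\langle G_1^{-1/2}\rangle=\sqrt\pi$, the EDM constraint is met with conditional probability at most $2\delta/\|p_u\|$.

Repeat the decomposition $H=KO$ in the original basis. Now $H$ consists of columns 2 and 3 of both matrices, and $K$ is upper triangular. Again $\zeta$ depends only on $O$. The vector $K_{33}\,p_u$ equals the Gaussian vector $(K_{13},K_{23})$ plus an independent shift, and $K_{33}^2\sim G_4$. Hence

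$$
\langle\|p_u\|^{-3}\,|\,\zeta\rangle\le\tfrac16\,\Gamma(\tfrac{11}2)\,\Gamma(\tfrac12)<15.5 .
$$

From (16), $\langle F^{3/2}|\zeta\rangle<10.03$. The first columns of $Y_u$ and $Y_d$ are independent, so (12), (15) and Hölder's inequality give

$$
P\le\frac{3\varepsilon\delta}{\bar a}\Big\langle\frac F{\|p_u\|}\,\Big|\,\zeta\Big\rangle\le\frac{3\varepsilon\delta}{\bar a}\,(10.03)^{2/3}(15.5)^{1/3}<\frac{35\,\varepsilon\delta}{\bar a}.
$$

This completes the proof of (11).

The constant 35 is probably far from optimal. The average of the conditional fraction over $\zeta$ obeys (9), and in the scans of [10] fitting the quark masses and CKM matrix shifts the mean of $Z_t$ by only 8%. We have not proved a better constant at the measured $\zeta$.

### 2.4 Lessons for the next collider

The inequalities are exact for the stated amplitudes and ensemble. Their translation into TeV has the following limitations.

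* **Approximations.** We work at leading order in the flavor hierarchies and ignore the $O(1/L)$ drift of the bulk masses from one draw to another. We omit the right-right kaon operator, electroweak KK exchange, the bottom Barr-Zee loop and non-QCD running. A 30% error in either amplitude changes the scale in (9) by less than 10%.
* **The lepton loop.** Equation (7) omits gauge loops and KK Higgs modes. The latter can change its coefficient by order one [18]; a factor of two moves the scale in (10) by about 20%. Nearly degenerate lepton doublets would invalidate (10) but not (9).
* **The ensemble.** A further cut that keeps a fraction $\phi$ of the draws, such as a limit on the $f$'s, weakens the bounds by at most $1/\phi$.
* **The model.** Custodial symmetry doubles (5) [10], which raises 40 TeV to 48 TeV. Halving the 5D gluon coupling through brane terms lowers the quartic scales by $\sqrt2$. Flavor symmetries, a broad Higgs profile and a Goldstone Higgs are not covered.

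A 100 TeV collider with 10 ab$^{-1}$ is expected to be sensitive to KK gluons up to 17–20 TeV [19]. Throughout that range, and for any common Yukawa strength, at least about 94% of anarchic quark Yukawa matrices are already excluded. With anarchic leptons the figure exceeds 99.5%, even at the measured CKM phase.

Electroweak naturalness does not restore the preference for 10 TeV. The electroweak tuning, estimated in [4] as $10^{-3}$ at that mass, eases only as $M^{-2}$ when $M$ is lowered. The surviving fraction falls as $M^4$. Where the quartic law applies, a lighter spectrum is therefore more tuned overall, and at 10 TeV the product is at most about $4\times10^{-6}$.

A KK gluon found at such a collider would thus be evidence for flavor or CP structure in the 5D theory. A null electron EDM result at ten times the present sensitivity would strengthen this conclusion, raising the scale in (9) from 40 to about 70 TeV.

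## References

[1] T. S. Roussy et al., Science 381 (2023) 46.

[2] J. Brod, M. Gorbahn and E. Stamou, Phys. Rev. Lett. 125 (2020) 171803.

[3] L. Randall and R. Sundrum, hep-ph/9905221; K. Agashe, G. Perez and A. Soni, hep-ph/0408134.

[4] A. Soni, arXiv:1303.5056.

[5] C. Csáki, A. Falkowski and A. Weiler, arXiv:0804.1954; M. Blanke et al., arXiv:0809.1073; G. D'Ambrosio et al., arXiv:2010.04471.

[6] M. Bauer, S. Casagrande, U. Haisch and M. Neubert, arXiv:0912.1625.

[7] J. A. Cabrer, arXiv:1201.0614.

[8] K. Agashe, A. Azatov and L. Zhu, arXiv:0810.1016; O. Gedalia, G. Isidori and G. Perez, arXiv:0905.3264.

[9] A. Glioti, R. Rattazzi, L. Ricci and L. Vecchi, arXiv:2402.09503; A. Di Lecce, M. Ekhterachian, M. Pesut and S. Stelzl, arXiv:2610.10718.

[10] R. Malm, M. Neubert and C. Schmell, arXiv:1408.4456, Eqs. (18), (19), (32) and footnote 2.

[11] N. Haba and H. Murayama, hep-ph/0009174; Y. Bai and G. Torroba, arXiv:1210.2394.

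[12] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B147 (1979) 277; S. Casagrande et al., arXiv:0807.4937.

[13] A. J. Buras, S. Jäger and J. Urban, hep-ph/0102316.

[14] Flavour Lattice Averaging Group, arXiv:2411.04268.

[15] A. Azatov, M. Toharia and L. Zhu, arXiv:0906.1990.

[16] J. Brod, U. Haisch and J. Zupan, arXiv:1310.1385, Eq. (2.4).

[17] M. Beneke, P. Moch and J. Rohrwild, arXiv:1508.01705. The normalization of (7) also follows from the electron analogue of (5) and Eqs. (3)–(10) of R. Dermisek, K. Hermanek, N. McGinnis and S. Yoon, arXiv:2205.14243.

[18] K. Agashe, A. Azatov, Y. Cui, L. Randall and M. Son, arXiv:1412.6468.

[19] B. Auerbach et al., arXiv:1412.5951; T. Golling et al., arXiv:1606.00947.
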